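\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\RR}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Stochastic wave equations with superlinear coefficients]{A short proof of global existence for stochastic wave equations with superlinear coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Millet and Sanz-Sol\'e on global random field solutions to stochastic wave equations in dimensions $d=1,2,3$ whose coefficients grow like $|z|(\ln|z|)^a$. A mean value identity for the wave kernel reduces time increments to space increments, and a single Picard iteration controls both the moments and the space increments. The three dimensions are treated together. Two of the original hypotheses on the noise are not needed, and the drift does not have to dominate the diffusion coefficient.
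\end{abstract}
\maketitle

\section{Introduction}

Fix $T>0$ and $d\in\{1,2,3\}$. This note concerns the equation
\begin{align}\label{wave}
&\partial_t^2u-\Delta u=b(u)+\sigma(u)\dot W\quad\text{on }(0,T]\times\RR^d,\notag\\
&u(0,\cdot)=u_0,\qquad \partial_tu(0,\cdot)=v_0,
\end{align}
where $\dot W$ is a Gaussian noise, white in time and homogeneous in space. The coefficients are locally Lipschitz. The model case is
\begin{equation}\label{model}
b(z)=z(\ln_+|z|)^\delta,\qquad \sigma(z)=z(\ln_+|z|)^a,
\end{equation}
with $\ln_+z=\ln(z\vee e)$. If $G$ is the fundamental solution of the wave operator and $I_0(t,\cdot)=G(t)*v_0+\partial_t[G(t)*u_0]$, then a random field solution satisfies
\begin{align}\label{mild}
u(t,x)=I_0(t,x)&+\int_0^t ds\,[G(t-s)*b(u(s,\cdot))](x)\notag\\
&+\int_0^t\!\!\int_{\RR^d}G(t-s,x-dy)\,\sigma(u(s,y))\,W(ds,dy)\quad\text{a.s.}
\end{align}

Mueller \cite{Mu} showed that there is no blow-up when $d\le2$, $b=0$ and $a<1/2$. Following the work of Dalang, Khoshnevisan and Zhang \cite{DKZ} on the heat equation, Millet and Sanz-Sol\'e \cite[Theorems 3.5 and 4.13]{MS} proved global existence and uniqueness in all three dimensions. They require $2a\le\delta<2$ for space-time white noise in dimension one, and $4a\le\delta<1/2$ for coloured noise in dimensions two and three. For $d=3$, Huang and Tao \cite{HT} recently removed the domination of $\sigma$ by $b$, and reached every $\delta<2$ and every $a$ below a threshold larger than $1/2$ that depends on the noise. They state their result with growth conditions on $b,\sigma$ and with conditions on the increments of the covariance density. These hypotheses differ from ours, and we do not claim to recover their theorem. In the opposite direction, Foondun and Nualart \cite{FN} proved non-existence results for $\delta>2$.

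Our main result is Theorem \ref{main}, which contains both theorems of \cite{MS} (see Remark \ref{compare}). Informally, it says the following.
\smallskip

\emph{Suppose that $I_0$ is locally H\"older continuous and that the noise has spatial regularity $\gamma>0$ in the sense of condition {\bf(h)} below. If the Lipschitz constants of $b$ and $\sigma$ on $[-N,N]$ are $o((\ln N)^2)$ and $O((\ln N)^a)$, with $a<\frac12+\gamma$, then \eqref{mild} has a unique global solution, and this solution is continuous.}
\smallskip

As in \cite{Mu,DKZ,MS,HT}, we truncate the coefficients at level $N$ and show that the resulting solution is unlikely to reach that level. This calls for a bound on its supremum, hence on its increments, and that is where the work lies. In \cite{MS} and \cite{HT} the increments are estimated by the method of Dalang and Sanz-Sol\'e \cite{DSS} and of Hu, Huang and Nualart \cite{HHN}. The quadratic variation of a space increment is expanded into four terms. A second and longer expansion handles time increments, and it needs hypotheses on first and second differences of the covariance density along pairs of spheres (condition (h4) in \cite{MS}).

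We replace the second expansion by the identity
\begin{equation}\label{mean}
\frac1{2h}\int_{-h}^hG(\tau+r)\,dr=\frac1h\,G(h)*G(\tau),\qquad 0<h\le\tau.
\end{equation}
It says that a time average of a free wave is also a space average. Hence a forced wave which is regular in space is close to its time averages, and so it is regular in time. Identity \eqref{mean} is a classical mean value property, but we have not found it used for this purpose. It gives a H\"older exponent in time which is not sharp, but any positive exponent suffices here.

For space increments we keep two ideas from earlier work: the recentring of the kernel from \cite{DSS}, and the positivity argument of \cite[Theorem 3.2]{HHN}. Taking norms before squaring leaves two terms and no cross terms. We then include the space increments in the exponentially weighted norms of \cite[Chapter 5]{Kho}, so that one iteration gives existence, moments and regularity together.

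Section \ref{s2} fixes the setting and lists the standard facts that we use. Section \ref{s3} contains the whole proof; no result of \cite{MS,HT,HHN,DSS} is invoked. Section \ref{s4} checks the hypothesis on the noise in three examples. The Appendix, which is not needed for Theorem \ref{main}, extends it to the critical exponent $\delta=2$.

\section{Preliminaries and notations}\label{s2}

For $t>0$, the fundamental solution $G(t)$ is a symmetric non-negative measure of mass $t$, carried by the closed ball $B(0;t)$, and
\begin{equation}\label{FG}
\cF G(t)(\zeta)=\int e^{-i\zeta\cdot y}\,G(t,dy)=\frac{\sin(t|\zeta|)}{|\zeta|}.
\end{equation}
For $d=1$ it has density $\frac12 1_{(-t,t)}$. Its translate centred at $x$ is written $G(t,x-dy)$. By \eqref{FG}, both sides of \eqref{mean} have Fourier transform $\sin(h|\zeta|)\sin(\tau|\zeta|)/(h|\zeta|^2)$, which proves that identity.

\medskip\noindent\emph{Initial values.} We assume:
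\smallskip

\noindent{\bf(i)} $I_0$ is locally H\"older continuous on $[0,T]\times\RR^d$.
\smallskip

For $d=1$ we have $I_0(t,x)=\frac12[u_0(x+t)+u_0(x-t)]+\frac12\int_{x-t}^{x+t}v_0(y)\,dy$, so {\bf(i)} holds if $u_0$ is locally H\"older and $v_0$ is continuous. For $d=2,3$, scaling gives
\[
I_0(t,x)=\int G(1,dy)\,\big[t\,v_0(x+ty)+u_0(x+ty)+t\,y\cdot\nabla u_0(x+ty)\big],
\]
so {\bf(i)} holds if $u_0$ is $\mathcal C^1$ and $\nabla u_0$, $v_0$ are locally H\"older.

\medskip\noindent\emph{The noise.} The spatial covariance is a non-negative measure $\Lambda=\cF\mu$, where the spectral measure $\mu$ is non-negative, symmetric and tempered. Thus
\[
E\,W(\varphi)^2=\int_0^\infty\|\varphi(t)\|_\cH^2\,dt,\qquad \|\varphi(t)\|_\cH=\|\cF\varphi(t)\|_{L^2(\mu)}.
\]
Let $\cH$ be the completion of $\mathcal C_c^\infty(\RR^d)$ in this norm. By mollification, $\cH$ contains every compactly supported signed measure whose Fourier transform is in $L^2(\mu)$. We assume:
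\smallskip

\noindent{\bf(h)} One of the following holds.
\begin{enumerate}
\item[(a)] $d=1$ and $W$ is a space-time white noise, so that $\cH=L^2(\RR)$. In this case we put $\gamma=\frac12$.
\item[(b)] There are $\gamma\in(0,1)$ and a measure $m\ge|\zeta|^{2\gamma}\mu$ such that $\int(1+|\zeta|^2)^{-1}m(d\zeta)<\infty$ and $\cF m$ is a non-negative measure.
\end{enumerate}

The filtration satisfies the usual conditions, and random fields on $[0,T]\times\RR^d$ are taken to be progressively measurable. As in \cite{DQ}, the stochastic integral in \eqref{mild} is the It\^o integral against $W$, viewed as a cylindrical Wiener process on $\cH$. This integral is defined for every progressive $\cH$-valued process $\Phi$ with $\int_0^T\|\Phi_s\|_\cH^2\,ds<\infty$ a.s.

Write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $p\ge2$. We use four standard facts; see \cite[Chapter 4]{DPZ} and \cite[Appendices B and C]{Kho}.
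\begin{itemize}
\item \emph{Burkholder's inequality}, combined with Minkowski's:
\[
\Big\|\int_0^t\Phi\,dW\Big\|_p^2\le C_p\int_0^t\|\Phi_s\|_{L^p(\Omega;\cH)}^2\,ds.
\]
\item \emph{The local property.} If two integrands coincide on an event, then their integrals coincide a.s.\ on that event.
\item \emph{The stochastic Fubini theorem.} For a bounded, jointly measurable family of integrands, averaging in the parameter against a probability measure commutes with the It\^o integral.
\item \emph{Kolmogorov's criterion.} Let $Q\subset\RR^{d+1}$ be a box and $\eta p>d+1$. If $\|Y(z)\|_p\le A$ and $\|Y(z)-Y(z')\|_p\le A|z-z'|^\eta$ on $Q$, then $Y$ has a continuous version, and $\|\sup_Q|Y|\|_p\le C(Q,p,\eta)A$.
\end{itemize}

\medskip\noindent\emph{Solutions.} For random fields $B,Z$, set
\begin{align*}
\cS[B,Z](t,x)={}&\int_0^tds\int G(t-s,dy)\,B(s,x+y)\\
&+\int_0^t\!\!\int G(t-s,x-dy)\,Z(s,y)\,W(ds,dy),
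\end{align*}
so that \eqref{mild} reads $u=I_0+\cS[b(u),\sigma(u)]$. We extend $B,Z$ by zero after time $T$, and we put $\cS[B,Z](t,\cdot)=0$ for $t\le0$.

The value $\cS[B,Z](t,x)$ involves $B,Z$ only on the backward cone
\[
\{(s,y):0\le s\le t,\ |y-x|\le t-s\}.
\]
Call a compact set $K\subset[0,T]\times\RR^d$ \emph{causal} if it contains the backward cone of each of its points. Backward cones are causal, and so is
\[
K_M=\{(t,x):0\le t\le T,\ |x|\le M+T-t\}\supset[0,T]\times B(0;M).
\]
A \emph{solution on $K$} is a random field which is a.s.\ bounded on $K$ and satisfies \eqref{mild} for each $(t,x)\in K$. The equation ``in $B(0;M)$'' of \cite[Section 6.2]{MS} is the equation on $K_M$. Uniqueness is understood up to versions.

\medskip\noindent\emph{Notations.} Fix $0<\nu\le\gamma\wedge\frac12$ and $p>2(d+1)/\nu$, and put
\[
\beta=\tfrac12+\gamma-\nu\in[\tfrac12,\tfrac32).
\]
For a random field $X$ on $\RR^d$, let
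\[
|X|_0=\sup_x\|X(x)\|_p,\qquad |X|_\nu=|X|_0+\sup_{x\ne y}\frac{\|X(x)-X(y)\|_p}{|x-y|^\nu}.
\]
For a random field on $[0,T]\times\RR^d$, $\alpha\ge0$ and $\theta\in\{0,\nu\}$, let
\[
\cN_{\alpha,\theta}(X)=\sup_{0\le t\le T}e^{-\alpha t}|X(t)|_\theta .
\]
If $g:\RR\to\RR$ has Lipschitz constant $L(g)$, then
\begin{equation}\label{comp}
|g(X)|_\nu\le|g(0)|+L(g)|X|_\nu,\qquad |g(X)-g(Y)|_0\le L(g)|X-Y|_0 .
\end{equation}
The Lipschitz constant of $g$ on $[-N,N]$ is denoted by $L_N(g)$. A \emph{bounded} random field is one bounded by a deterministic constant. Unless more is said, constants $C$ depend only on $d,T,p,\nu$ and the noise.

\section{The stochastic wave equation in dimensions 1, 2 and 3}\label{s3}

Condition {\bf(h)} is in force throughout this section.

\subsection{Moment estimates}

Positivity of the covariance enters only through the following lemma.

\begin{lemma}\label{positive}
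Let $\pi$ be a non-negative tempered measure such that $\cF\pi$ is a non-negative measure. For a finite non-negative measure $\Gamma$ and a bounded measurable random field $X$ on $\RR^d$,
\[
\big\|\,\|\cF(X\Gamma)\|_{L^2(\pi)}\big\|_p\le|X|_0\,\|\cF\Gamma\|_{L^2(\pi)} .
\]
\end{lemma}

\begin{proof}
The measure $\pi_\varepsilon=e^{-\varepsilon|\zeta|^2}\pi$ is finite. Its Fourier transform $k_\varepsilon$ is a bounded function, and it is non-negative because it is the convolution of $\cF\pi$ with a Gaussian. By Fubini's theorem,
\[
\int|\cF(X\Gamma)|^2\,d\pi_\varepsilon=\iint k_\varepsilon(y-z)X(y)X(z)\,\Gamma(dy)\Gamma(dz).
\]
By the Minkowski and Cauchy--Schwarz inequalities, the $L^{p/2}(\Omega)$ norm of this variable is at most $|X|_0^2\iint k_\varepsilon(y-z)\Gamma(dy)\Gamma(dz)=|X|_0^2\int|\cF\Gamma|^2d\pi_\varepsilon$. Let $\varepsilon\downarrow0$ and use monotone convergence.
\end{proof}

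\begin{prop}\label{space}
Let $\theta\in\{0,\nu\}$. Let $B,Z$ be bounded random fields with $|B(s)|_\theta\le\phi(s)$ and $|Z(s)|_\theta\le\psi(s)$, where $\phi,\psi$ are Borel functions. Then, for $0\le t\le T+1$,
\begin{equation}\label{linear}
|\cS[B,Z](t)|_\theta\le\int_0^t(t-s)\phi(s)\,ds+C\Big(\int_0^t(t-s)^{2\beta-1}\psi(s)^2\,ds\Big)^{1/2}.
\end{equation}
In particular, there is a constant $C_0\ge1$ such that, for every $\alpha>0$,
\begin{equation}\label{weighted}
\cN_{\alpha,\theta}(\cS[B,Z])\le\alpha^{-2}\cN_{\alpha,\theta}(B)+C_0\,\alpha^{-\beta}\cN_{\alpha,\theta}(Z).
\end{equation}
\end{prop}

\begin{proof}
Since $G(t-s)$ has mass $t-s$, Minkowski's inequality bounds the drift term by the first integral in \eqref{linear}. For the stochastic term, let $0<r\le T+1$, let $X$ be a bounded random field on $\RR^d$, and put $\Phi_x=X(y)G(r,x-dy)$. By Burkholder's inequality, it suffices to prove
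\begin{align}
\|\Phi_x\|_{L^p(\Omega;\cH)}&\le Cr^\gamma|X|_0,\label{k1}\\
\|\Phi_{x+h}-\Phi_x\|_{L^p(\Omega;\cH)}&\le Cr^{\gamma-\nu}|h|^\nu|X|_\nu .\label{k2}
\end{align}
We shall use the inequality $(r\wedge|h|)^\gamma\le r^{\gamma-\nu}|h|^\nu$.

In case (a), both bounds follow from Minkowski's inequality, since $\|G(r)\|_{L^2}^2\le r$ and $\|G(r,\cdot-h)-G(r,\cdot)\|_{L^2}^2\le r\wedge|h|$.

In case (b), \eqref{FG} shows that $|\cF G(r)(\zeta)|$ is bounded by each of $r$, $|\zeta|^{-1}$ and $r^\gamma|\zeta|^{\gamma-1}$. Treating $|\zeta|\le1$ and $|\zeta|>1$ separately, we get
\[
\|\cF G(r)\|_{L^2(\mu)}\le Cr^\gamma,\qquad \|\cF G(r)\|_{L^2(m)}\le C.
\]
Put $X_x=X(x+\cdot)$. Then $\cF\Phi_x(\zeta)=e^{-i\zeta\cdot x}\cF(X_xG(r))(\zeta)$, and Lemma \ref{positive} with $\pi=\mu$ gives \eqref{k1}. Moreover,
\[
|\cF\Phi_{x+h}-\cF\Phi_x|\le\big|\cF\big((X_{x+h}-X_x)G(r)\big)\big|+2\big(1\wedge|h|^\gamma|\zeta|^\gamma\big)\big|\cF(X_xG(r))\big|.
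\]
By the lemma with $\pi=\mu$, the first term contributes at most $Cr^\gamma|h|^\nu|X|_\nu$ to \eqref{k2}. The second contributes at most $Cr^\gamma|X|_0$ by the lemma with $\pi=\mu$, and at most $C|h|^\gamma|X|_0$ by the lemma with $\pi=m$. This proves \eqref{k2}, and hence \eqref{linear}.

To obtain \eqref{weighted}, take for $\phi$ and $\psi$ multiples of $e^{\alpha s}$.
\end{proof}

Applied for each fixed $\omega$, the bound \eqref{k1} also shows that $\cS[B,Z]$ is well defined on a causal set $K$ whenever $B$ and $Z$ are a.s.\ bounded on $K$.

\subsection{Uniform bounds on moments}

We now pass from regularity in space to regularity in time.

\begin{prop}\label{time}
Let $B,Z$ be bounded random fields with $A:=\cN_{0,\nu}(B)+\cN_{0,\nu}(Z)<\infty$, and let $V=\cS[B,Z]$. Then
\begin{equation}\label{tincr}
|V(t)-V(t')|_0\le CA\,|t-t'|^{\nu/2},\qquad t,t'\in[0,T].
\end{equation}
Moreover, $V$ has a continuous version on $[0,T]\times\RR^d$, and for every $R>0$,
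\begin{equation}\label{supV}
\Big\|\sup_{[0,T]\times B(0;R)}|V|\Big\|_p\le C(R)\,A .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{linear}, $|V(t)|_\nu\le CA$ for all $t\le T+1$. We may therefore assume that $0<|t-t'|\le1$. For $h\in(0,1]$, consider the time average and the space average
\begin{align*}
P_hV(t,x)&=\frac1{2h}\int_{-h}^hV(t+r,x)\,dr,\\
Q_hV(t,x)&=\frac1h\int G(h,dy)\,V(t,x+y).
\end{align*}
Both are taken against probability measures.

Fix $t\in[0,T]$ and write $V=V_1+V_2$, where $V_1$ is produced by the forcing up to time $t-h$:
\[
V_1=\cS\big[B1_{\{s\le t-h\}},\,Z1_{\{s\le t-h\}}\big].
\]
For $s\le t-h$, identity \eqref{mean} applies with $\tau=t-s$. The ordinary and stochastic Fubini theorems then give $P_hV_1(t,x)=Q_hV_1(t,x)$ a.s. Hence, at the point $(t,x)$,
\[
P_hV-V=(Q_hV-V)+P_hV_2-Q_hV_2 .
\]
Since $G(h)$ is carried by $B(0;h)$, the first term has $L^p$ norm at most $h^\nu|V(t)|_\nu$. For $|r|\le h$, the field $V_2(t+r)$ is forced during a time at most $2h$, so \eqref{linear} gives $|V_2(t+r)|_0\le CAh^{1/2}$. As $\nu\le\frac12$, we conclude that
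\[
|P_hV(t)-V(t)|_0\le CAh^\nu,\qquad t\in[0,T].
\]
On the other hand, the intervals $[t-h,t+h]$ and $[t'-h,t'+h]$ differ by a set of measure at most $2|t-t'|$, so
\[
|P_hV(t)-P_hV(t')|_0\le CA\,|t-t'|/h .
\]
The choice $h=|t-t'|^{1/2}$ proves \eqref{tincr}. The remaining claims follow from Kolmogorov's criterion with $\eta=\nu/2$.
\end{proof}

\begin{prop}\label{lip}
Let $I$ be a continuous deterministic function with $\cN_{0,\nu}(I)<\infty$. Let $b,\sigma$ be bounded Lipschitz functions, and let $\alpha\ge1$ satisfy
\begin{equation}\label{small}
\alpha^{-2}L(b)+C_0\,\alpha^{-\beta}L(\sigma)\le\tfrac12 .
\end{equation}
Then there is a continuous random field $u$ such that $u=I+\cS[b(u),\sigma(u)]$, and
\begin{equation}\label{supu}
\Big\|\sup_{[0,T]\times B(0;R)}|u|\Big\|_p\le C\alpha^2e^{\alpha T}.
\end{equation}
Here $C$ may also depend on $R$, $I$, $b(0)$ and $\sigma(0)$.
\end{prop}

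\begin{proof}
Define $u^0=I$ and $u^{n+1}=I+\cS[b(u^n),\sigma(u^n)]$. At each step, Proposition \ref{time} provides a continuous version. Put $C_1=\cN_{0,\nu}(I)+|b(0)|+C_0|\sigma(0)|$. By \eqref{comp}, \eqref{weighted} and \eqref{small},
\begin{align*}
\cN_{\alpha,\nu}(u^{n+1})&\le C_1+\tfrac12\,\cN_{\alpha,\nu}(u^n),\\
\cN_{\alpha,0}(u^{n+2}-u^{n+1})&\le\tfrac12\,\cN_{\alpha,0}(u^{n+1}-u^n).
\end{align*}
Thus $u^n$ converges in the norm $\cN_{\alpha,0}$, and a.s.\ at each point, to a random field $u$ with $\cN_{\alpha,\nu}(u)\le2C_1$. By \eqref{weighted} with $\theta=0$, the limit satisfies the equation, and so does any version of it.

Finally, \eqref{small} forces $L(b),L(\sigma)\le\alpha^2$. Therefore
\[
\cN_{0,\nu}(b(u))+\cN_{0,\nu}(\sigma(u))\le C\alpha^2e^{\alpha T}.
\]
Proposition \ref{time} now gives a continuous version of $u$ and the bound \eqref{supu}.
\end{proof}

\subsection{Existence and uniqueness of a global solution}

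The next lemma is the usual localisation argument.

\begin{lemma}\label{local}
Let $K$ be causal. For $j=1,2$, let $u_j$ be a solution on $K$ for locally Lipschitz coefficients $b_j,\sigma_j$ and the same function $I_0$. Assume that $b_1=b_2$ and $\sigma_1=\sigma_2$ on $[-N,N]$. With $\inf\emptyset=\infty$, set
\[
\tau=\inf\big\{t:\ |u_1(t,x)|\vee|u_2(t,x)|>N\text{ for some $x$ with }(t,x)\in K\big\}.
\]
Then, for every $(t,x)\in K$, we have $u_1(t,x)=u_2(t,x)$ a.s.\ on $\{t<\tau\}$. In particular, for given coefficients there is at most one solution on $K$.
\end{lemma}

\begin{proof}
Under the usual conditions, measurable projection shows that $\tau$ is a stopping time. Put $\chi(t,x)=1_K(t,x)1_{\{t<\tau\}}$ and
\[
D=\chi\,(u_1-u_2),\quad B=\chi\,\big(b_1(u_1)-b_2(u_2)\big),\quad Z=\chi\,\big(\sigma_1(u_1)-\sigma_2(u_2)\big).
\]
Then $|D|\le2N$, and $|B|\vee|Z|\le L|D|$ with $L=L_N(b_1)\vee L_N(\sigma_1)$. If $\chi=1$ at a point, then $\chi=1$ on the backward cone of that point. The local property therefore gives $D=\chi\,\cS[B,Z]$ a.s.\ at each point. By \eqref{weighted},
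\[
\cN_{\alpha,0}(D)\le L\,(\alpha^{-2}+C_0\alpha^{-\beta})\,\cN_{\alpha,0}(D),
\]
and a large $\alpha$ shows that $\cN_{\alpha,0}(D)=0$. For the last claim, note that two solutions are a.s.\ bounded on $K$, so $P(\tau=\infty)\to1$ as $N\to\infty$.
\end{proof}

Our hypothesis on the coefficients is the following.
\smallskip

\noindent{\bf(C)} The functions $b,\sigma$ are locally Lipschitz and, as $N\to\infty$,
\[
L_N(b)=o\big((\ln N)^2\big),\qquad L_N(\sigma)=O\big((\ln N)^a\big)\ \text{ for some }a<\tfrac12+\gamma .
\]

\begin{theorem}\label{main}
Let $d\in\{1,2,3\}$, and assume {\bf(i)}, {\bf(h)} and {\bf(C)}.
\begin{enumerate}
\item There is a random field $u$ with continuous sample paths which satisfies \eqref{mild} for every $(t,x)\in[0,T]\times\RR^d$. For every $M>0$ it is the unique solution on $K_M$, and
\[
\sup_{[0,T]\times B(0;M)}|u|<\infty\quad\text{a.s.}
\]
\item Suppose also that $u_0,v_0$ are supported in $B(0;\rho)$ and that $b(0)=\sigma(0)=0$. Then, almost surely, $u(t,x)=0$ whenever $|x|>\rho+t$, and
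\[
\sup_{[0,T]\times\RR^d}|u|=\sup_{[0,T]\times B(0;\rho+T)}|u|<\infty .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $M>0$, and write $K=K_M$ and $R=M+T$. Let $I$ be the product of $I_0$ with a smooth compactly supported function of $x$ that equals $1$ on $B(0;R)$. Then $I=I_0$ on $K$. Choose $\nu$ so small that $\cN_{0,\nu}(I)<\infty$ and $a<\beta$, and choose $p>2(d+1)/\nu$.
\smallskip

\noindent\emph{The truncated equations.} Let $b_N(z)=b((-N)\vee(z\wedge N))$, and define $\sigma_N$ in the same way. Take
\[
\alpha=\frac{\ln N}{2T}.
\]
By {\bf(C)}, the pair $b_N,\sigma_N$ satisfies \eqref{small} for all large $N$. Let $u_N$ be the continuous solution given by Proposition \ref{lip}, and let $\Omega_N=\{\max_K|u_N|<N\}$. Since $e^{\alpha T}=N^{1/2}$, Markov's inequality and \eqref{supu} yield
\begin{equation}\label{tail}
P(\Omega_N^c)\le C\,N^{-1/2}(\ln N)^2\longrightarrow0 .
\end{equation}

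\noindent\emph{Removing the truncation.} Let $N'>N$, and apply Lemma \ref{local} to $u_N$ and $u_{N'}$ at level $N$. These fields are continuous and coincide at time $0$, so almost surely they coincide on $K\cap\{t\le\tau\}$. If $\tau<\infty$, compactness gives a point $(\tau,x)\in K$ at which one of them, and hence each of them, has modulus at least $N$. This cannot happen on $\Omega_N$. Thus $u_{N'}=u_N$ on $K$, a.s.\ on $\Omega_N$.

By \eqref{tail}, the sequence $(u_N|_K)_N$ is therefore a.s.\ eventually constant. Its limit $u$ is continuous on $K$. On $\Omega_N$ we have $b(u)=b_N(u_N)$ and $\sigma(u)=\sigma_N(u_N)$ throughout $K$. By the local property and \eqref{tail}, $u$ is a solution on $K$, and by Lemma \ref{local} it is the only one. By uniqueness and continuity, the solutions on $K_1\subset K_2\subset\cdots$ extend one another almost surely. This proves (1).
\smallskip

\noindent\emph{Compactly supported data.} Let $|x|>\rho+t$. Every $(s,y)$ in the backward cone of $(t,x)$ satisfies $|y|>\rho+s$, so $I_0$ vanishes on this cone. Since $b(0)=\sigma(0)=0$, the zero field is a solution there. Lemma \ref{local} gives $u(t,x)=0$ a.s., and (2) follows by continuity.
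\end{proof}

\begin{remark}\label{compare}
We check that Theorem \ref{main} contains Theorems 3.5 and 4.13 of \cite{MS}.

\emph{Initial values.} For $d=1$, those theorems take $u_0$ H\"older and $v_0$ continuous. For $d=2,3$, they take $v_0$ H\"older, and $u_0$ either $\mathcal C^1$ with H\"older gradient ($d=2$) or $\mathcal C^2$ with H\"older Laplacian ($d=3$). We saw in Section \ref{s2} that {\bf(i)} then holds.

\emph{Noise.} For $d=1$ it is white, which is case (a). For $d=2,3$, condition (h1) of \cite{MS} includes $\Lambda\ge0$. Condition (h2) asks that $\int(1+|\zeta|^{2-2\gamma})^{-1}\mu(d\zeta)<\infty$ and that $\cF(|\zeta|^{2\gamma}\mu)$ be a non-negative locally integrable function. This gives case (b) with $m=|\zeta|^{2\gamma}\mu$. Conditions (h3) and (h4) are not used.

\emph{Coefficients.} Condition (Cs) of \cite{MS} asks that $b$ be locally Lipschitz and that
\[
|b(z_1)-b(z_2)|\le\theta_2|z_1-z_2|(\ln_+|z_1-z_2|)^\delta\quad\text{for large }|z_1|,|z_2|,
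\]
and similarly for $\sigma$ with exponent $a$. It implies $L_N(b)=O((\ln N)^\delta)$ and $L_N(\sigma)=O((\ln N)^a)$. Read literally, (Cs) even forces global Lipschitz continuity. We make no use of this: we need only the two logarithmic bounds, which are what \cite{MS} works with and which hold for \eqref{model}. The exponents in \cite{MS} satisfy $\delta<2$ and $a\le\delta/2<1$ for $d=1$, and $\delta<\frac12$ and $a\le\delta/4<\frac18$ for $d=2,3$. In both cases {\bf(C)} holds.
\end{remark}

\section{Examples of covariance densities}\label{s4}

Let $d\in\{2,3\}$. We verify {\bf(h)} for the three families considered in \cite[Section 5]{MS}. In each case $m$ is built from other members of the same family, so $\cF m\ge0$. The Fourier transforms below are classical; see \cite[Chapter V]{St}.

\subsection{Riesz kernels}
For the density $|x|^{-q}$ with $0<q<2$, we have $\mu=c|\zeta|^{q-d}d\zeta$. The measure $m=|\zeta|^{2\gamma}\mu$ corresponds to the Riesz kernel of exponent $q+2\gamma$, and {\bf(h)} holds for $\gamma<1-q/2$. Theorem \ref{main} therefore covers \eqref{model} for all $\delta<2$ and $a<(3-q)/2$.

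\subsection{Bessel kernels}
Here $\mu=c(1+|\zeta|^2)^{-\kappa/2}d\zeta$ with $\kappa>d-2$. The measure $m=(1+|\zeta|^2)^\gamma\mu$ corresponds to the Bessel kernel of order $\kappa-2\gamma$, and {\bf(h)} holds for $\gamma<\min\big(1,\frac{\kappa-d+2}2\big)$.

This example is the reason for allowing a majorant in {\bf(h)}. The density of $|\zeta|^{2\gamma}\mu$ itself is continuous and vanishes at the origin, so it cannot be positive definite.

\subsection{Fractional kernels}
For the density $\prod_i|x_i|^{2H_i-2}$ with $\frac12<H_i<1$, we have $\mu=c\prod_i|\zeta_i|^{1-2H_i}d\zeta$. By homogeneity, $(1+|\zeta|^2)^{-1}$ is $\mu$-integrable exactly when $\sum_iH_i>d-1$. Take $m=\sum_j|\zeta_j|^{2\gamma}\mu\ge|\zeta|^{2\gamma}\mu$. Its $j$-th term is of the same type as $\mu$, with $H_j$ replaced by $H_j-\gamma$. Thus {\bf(h)} holds for
\[
0<\gamma<\min\Big(\min_iH_i-\tfrac12,\ \sum_iH_i-d+1\Big).
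\]

\section{Appendix: the critical drift}

Letting the truncation level grow with time gives the endpoint $\delta=2$.

\begin{prop}
Theorem \ref{main} remains true if the condition on $b$ in {\bf(C)} is weakened to $L_N(b)=O((\ln N)^2)$.
\end{prop}

\begin{proof}
Keep $K,R,I,\nu,p$ as in the proof of Theorem \ref{main}. For $n\ge1$ and a constant $\kappa\ge1$ to be chosen, put $\lambda(t)=ne^{\kappa t}$. At time $t$, truncate $b$ and $\sigma$ at the level $N(t)=e^{2\lambda(t)}$. The truncated coefficients are bounded. Their Lipschitz constants at time $t$ are at most $c\lambda(t)^2$ and $c\lambda(t)^\beta$, with $c$ independent of $n$ and $\kappa$.

For $s\le t$ we have $\lambda(t)-\lambda(s)\ge\kappa\lambda(s)(t-s)$, and $\lambda'=\kappa\lambda$. The substitution $r=\lambda(t)-\lambda(s)$ therefore gives, for $k\ge1$,
\[
\int_0^t(t-s)^{k-1}\lambda(s)^k\,e^{\lambda(s)-\lambda(t)}\,ds\le\kappa^{-k}\int_0^\infty r^{k-1}e^{-r}\,dr .
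\]
Use this with $k=2$ and $k=2\beta$. For $\phi=c\lambda^2e^\lambda$ and $\psi=c\lambda^\beta e^\lambda$, the right-hand side of \eqref{linear} is then at most $\frac12e^{\lambda(t)}$, provided $\kappa$ is large. Fix such a $\kappa$; it does not depend on $n$.

The two recursive inequalities in the proof of Proposition \ref{lip} now hold with the weight $e^{-\lambda(t)}$ in place of $e^{-\alpha t}$, and with a constant $C_1$ independent of $n$. They yield a continuous solution $u_n$ of the truncated equation with $|u_n(t)|_\nu\le Ce^{\lambda(t)}$. Applying \eqref{supV} to the forcing terms switched off after time $t$, we get
\[
\Big\|\sup_{[0,t]\times B(0;R)}|u_n|\Big\|_p\le C\lambda(t)^2e^{\lambda(t)},\qquad t\in[0,T].
\]
Fix a finite partition $(t_j)$ of $[0,T]$ with $e^{\kappa(t_{j+1}-t_j)}\le\frac32$. Let $\Omega_n$ be the event that $|u_n(t,x)|<N(t)$ for all $(t,x)\in K$. Since $N(t)\ge e^{2\lambda(t_j)}$ on $[t_j,t_{j+1}]$ and $\lambda(t_j)\ge n$,
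\[
P(\Omega_n^c)\le C\sum_j\lambda(t_j)^2\,e^{\frac32\lambda(t_j)-2\lambda(t_j)}\longrightarrow0\qquad(n\to\infty).
\]
This replaces \eqref{tail}. The proof of Lemma \ref{local} applies to $u_n$ and $u_{n'}$, $n'>n$, with $N(t)$ in the definition of $\tau$ and $N(T)$ in the bounds. The rest of the proof of Theorem \ref{main} is unchanged.
\end{proof}

The exponent $2$ cannot be raised. Take $\sigma=0$, $u_0=1$, $v_0=0$, and $b$ as in \eqref{model} with $\delta>2$. By Lemma \ref{local}, any solution agrees with the solution of $y''=b(y)$, $y(0)=1$, $y'(0)=0$, as long as the latter exists, and $y$ blows up in finite time. For blow-up in the presence of noise, see \cite{FN}.

\begin{thebibliography}{99}

\bibitem{DKZ} R.~C. Dalang, D. Khoshnevisan and T. Zhang, \emph{Global solutions to stochastic reaction-diffusion equations with super-linear drift and multiplicative noise}, Ann. Probab. \textbf{47} (2019), 519--559.

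\bibitem{DQ} R.~C. Dalang and L. Quer-Sardanyons, \emph{Stochastic integrals for spde's: a comparison}, Expo. Math. \textbf{29} (2011), 67--109.

\bibitem{DSS} R.~C. Dalang and M. Sanz-Sol\'e, \emph{H\"older-Sobolev regularity of the solution to the stochastic wave equation in dimension three}, Mem. Amer. Math. Soc. \textbf{199} (2009), no.~931.

\bibitem{DPZ} G. Da Prato and J. Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, 2nd ed., Cambridge University Press, 2014.

\bibitem{FN} M. Foondun and E. Nualart, \emph{Non-existence results for stochastic wave equations in one dimension}, arXiv:2008.08348.

\bibitem{HHN} Y. Hu, J. Huang and D. Nualart, \emph{On H\"older continuity of the solution of stochastic wave equations}, arXiv:1308.6607.

\bibitem{HT} J. Huang and W. Tao, \emph{Three-dimensional stochastic wave equation with non-Lipschitz coefficients}, arXiv:2608.06646.

\bibitem{Kho} D. Khoshnevisan, \emph{Analysis of Stochastic Partial Differential Equations}, CBMS Regional Conference Series in Mathematics 119, Amer. Math. Soc., 2014.

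\bibitem{MS} A. Millet and M. Sanz-Sol\'e, \emph{Global solutions to stochastic wave equations with superlinear coefficients}, arXiv:1911.03148.

\bibitem{Mu} C. Mueller, \emph{Long time existence for the wave equation with a noise term}, Ann. Probab. \textbf{25} (1997), 133--151.

\bibitem{St} E.~M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\end{thebibliography}
\end{document}
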